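\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\WP{\mathbb{WP}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cW{{\mathcal W}}
\def\cD{{\mathcal D}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Equivalences of quantum generalized Weyl algebras]{Morita and derived equivalences of quantum generalized Weyl algebras}
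\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum generalized Weyl algebras over $\CC[h]$ and $\CC[h^{\pm1}]$, with deformation parameter not a root of unity, are classified up to Morita equivalence and up to derived equivalence. The defining polynomial is arbitrary and no compatibility with gradings is assumed. Equivalences are built from line bundles and obstructed by an index pairing. For non-monomial polynomials the Picard groups are also determined. The results are applied to Podle\'s spheres, quantum teardrops and the minimal primitive quotients of $U_q(\mathfrak{sl}_2)$.
\end{abstract}
\maketitle

\section{Introduction}

The surfaces $xy=f(h)$ include the Kleinian singularities of type A, their deformations, and the complexifications of the two-sphere and of the teardrop orbifolds. Their coordinate algebras can be made noncommutative by letting $x$ and $y$ move the variable $h$. If $h$ is translated, one obtains the algebras of Bavula \cite{Bav} and Hodges \cite{Hod:def}. If $h$ is rescaled, one obtains the {\em quantum generalized Weyl algebras}. Explicitly, let $D$ be $\CC[h]$ or $\CC[h^{\pm1}]$, let $p\in\CC^\times$ and let $0\neq f\in D$. The algebra $A(p,f)$ is generated by $D$, $x$ and $y$ subject to
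\begin{equation}\label{rel}
hx=pxh,\qquad yh=phy,\qquad yx=f(h),\qquad xy=f(p^{-1}h).
\end{equation}
This family contains the Podle\'s spheres \cite{Pod}, the minimal primitive quotients of $U_q(\mathfrak{sl}_2)$ and the quantum teardrops of Brzezi\'nski and Fairfax \cite{BF}.

The problem of deciding which generalized Weyl algebras are Morita equivalent goes back to Hodges \cite{Hod:def}, who solved it for the primitive quotients of $U(\mathfrak{sl}_2)$ \cite{Hod:mor}. The case of translations was studied further by Richard and Solotar \cite{RS:mor} and, by reduction modulo primes, by Tikaradze \cite{Tik}. The algebras \eqref{rel} have been classified up to isomorphism \cite{BJ}, \cite{RS:iso}, \cite{SV}. The closest results on their Morita theory known to us concern the quantum torus, i.e.\ $D=\CC[h^{\pm1}]$ and $f=1$ \cite{BRT}, equivalences between Podle\'s spheres that respect the quantum group action \cite{DeC}, and equivalences that respect a grading \cite{BR}. As far as we know, the unrestricted Morita problem for \eqref{rel} was open even for Podle\'s spheres, and so was its derived version.

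In this article we solve both problems for all $f$, when $p$ is not a root of unity. The answer is read off from the zeros of $f$. Each orbit $cp^{\ZZ}\subset\CC^\times$ carries a {\em word}, namely the multiplicities of the zeros of $f$ in the order in which they occur along the orbit. Up to the obvious changes of generators, the Morita class of $A(p,f)$ consists of $D$, $p$, the order of $f$ at $0$ when $D=\CC[h]$, and these words. The derived class consists of the same data with the order of letters in each word forgotten (Theorem~\ref{main}). For $f$ not a monomial we also compute the Picard group (Theorem~\ref{pic}).

The method has parallels in the analysis of the quantum teardrop in \cite{BF}. There a B\'ezout identity between two coprime polynomials produces a strong connection, and hence line bundles. Each non-zero root of $f$ carries a representation, and the resulting index pairing shows that a line bundle is not free. In Section~\ref{sec.line} we apply a B\'ezout argument to an arbitrary factorisation of $f$. It yields the Morita equivalences and, when the two factors share a zero, the derived ones. In Section~\ref{sec.index} the indices at the zeros of $f$ are assembled into a lattice defined by the derived category. To compare these lattices one has to know that an arbitrary derived equivalence respects the variable $h$, and this is proved in Section~\ref{sec.tilt}. The classification and the examples occupy Sections~\ref{sec.class} and~\ref{sec.ex}.

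All algebras, functors and bimodules are over $\CC$. The parameters $p,p'$ are never roots of unity. Two algebras are {\em derived equivalent} if their bounded derived categories of modules are equivalent as triangulated categories.

\section{Line bundles and the equivalences they induce}\label{sec.line}

Write $A=A(p,f)$, $K=\CC(h)$ and $\sigma(g)(h)=g(p^{-1}h)$. Let $R=K[x^{\pm1};\sigma]$, so that $xg=\sigma(g)x$. The following facts are standard; see \cite{Bav}. Setting $y=fx^{-1}$ identifies $A$ with the graded subalgebra of $R$ with components
$$
A_n=Dx^n,\qquad A_{-n}=Dy^n,\qquad n\geq0 .
$$
It is a noetherian domain of Gelfand--Kirillov dimension two. The ring $R$ is the localisation of $A$ at $D\setminus\{0\}$. It is a principal ideal domain on both sides, and its units are homogeneous. We denote its division ring of fractions by $Q$, and put $D^\circ=\CC[h^{\pm1}]$ and $A^\circ=A[h^{-1}]$.

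Multiplying $f$ by a unit of $D$ does not change $A$. Rescaling $h$, exchanging $x$ with $y$, and inverting $h$ give
\begin{equation}\label{obvious}
A(p,f)\cong A(p^{-1},f),\qquad A(p,f)\cong A(p,f(\lambda h^{\eps})).
\end{equation}
Here and below $\lambda\in\CC^\times$, and $\eps=\pm1$ is {\em required to be $1$ if $D=\CC[h]$}. We call $f$ a {\em monomial} if it has no zeros in $\CC^\times$. If $D=\CC[h]$, we write $k(f)$ for the order of $f$ at $0$. If $D=D^\circ$, we set $k(f)=0$.

\begin{lemma}\label{basic}
(i) If $I$ is a non-zero ideal of $A$, then $I\cap D\neq0$ and $A^\circ/IA^\circ$ is finite dimensional.

(ii) $A$ has finite injective dimension as a left module over itself.
\end{lemma}
\begin{proof}
(i) Since $A$ is noetherian, $IA^\circ$ is an ideal of $A^\circ$ \cite[2.1.16]{MR}. Conjugation by $h$ acts on $A^\circ_n$ by $p^n$, so $IA^\circ$ is graded. Multiplying a homogeneous element by a power of $x$ or $y$ and clearing denominators, we find $0\neq d\in I\cap D$. The component of $IA^\circ$ of degree $n$ contains $dA^\circ_n+\sigma^n(d)A^\circ_n$. It therefore has finite codimension in $A^\circ_n$. For large $|n|$ it equals $A^\circ_n$, since then $d$ and $\sigma^n(d)$ are coprime in $D^\circ$.

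(ii) Replace the last two relations in \eqref{rel} by $yx-xy=f-\sigma(f)$. The result is an iterated Ore extension of $D$, so it has finite global dimension. The algebra $A$ is its quotient by the central regular element $yx-f$, and the claim follows from Rees's change of rings theorem.
\end{proof}

\begin{definition}
Let $E=\CC^\times/p^{\ZZ}$ and $O\in E$. List the zeros of $f$ in $O$ as $c_i=cp^{n_i}$, with $n_1<\dots<n_r$, and let $m_i$ be the multiplicity of $c_i$. The {\em word} of $f$ on $O$ is $(m_1,\ldots,m_r)$. Non-zero elements $f,g\in D$ are {\em similar} if $k(f)=k(g)$ and they have the same word on every $O$. They are {\em weakly similar} if $k(f)=k(g)$ and on every $O$ their words agree up to a permutation of letters.
\end{definition}

For a factorisation $f=uw$ in $D$, consider the right ideal
\begin{equation}\label{Lu}
\cL(u)=uA+yA=\bigoplus_{n\geq0}uDx^n\oplus\bigoplus_{n>0}Dy^n .
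\end{equation}
The use of such ideals to move the zeros of $f$ goes back to \cite{Hod:def}. For the teardrop $\cO(\WP_q(1,l))$, left multiplication by $\beta$ identifies the line bundle $\cL[1]$ of \cite{BF} with $\cL(h)$, as a right module.

\begin{proposition}\label{line}
Let $f=uw$.

(i) $\End_A\cL(u)\cong A(p,\sigma^{-1}(u)w)$ and $\Hom_A(\cL(u),A)=A+Axu^{-1}$.

(ii) If $u$ and $w$ are coprime, then $\cL(u)$ is projective. If $u$ and $\sigma(w)$ are coprime, then $\cL(u)$ is a generator.

(iii) The sequence
\begin{equation}\label{exchange}
0\longrightarrow\cL(w)\longrightarrow A^2\longrightarrow\cL(u)\longrightarrow0,
\end{equation}
with maps $a\mapsto(a,-xw^{-1}a)$ and $(a,b)\mapsto ua+yb$, is exact. Every homomorphism $\cL(w)\to A$ extends to $A^2$.
\end{proposition}
\begin{proof}
(i) Since $\cL(u)R=R$, the homomorphisms in question are left multiplications by elements of $R$, and they form graded subspaces of $R$. Put $x'=uxu^{-1}$. Then $x'u=ux$ and $x'y=u\sigma(w)$, so $x'$ preserves $\cL(u)$, as do $D$ and $y$. Conversely, let $z$ be a homogeneous endomorphism. If $z$ has degree $n\geq0$, then $zu\in uDx^n$, so $z\in Dx'^n$. If it has degree $-n<0$, then $zy\in Dy^{n+1}$, so $z\in Dy^n$. As $yx'=\sigma^{-1}(u)w$, this proves the first formula.

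The element $xu^{-1}$ sends $u$ to $x$ and $y$ to $\sigma(w)$, so it maps $\cL(u)$ into $A$. Let $z$ be homogeneous with $z\cL(u)\subseteq A$. If its degree is $n\geq1$, then $zu\in Dx^n$ gives $z\in Axu^{-1}$. If its degree is $-n\leq0$, then $zy\in Dy^{n+1}$ gives $z\in A$.

(ii) Write $\cL^*=\Hom_A(\cL(u),A)$. The product $\cL(u)\cL^*$ contains $u$ and $y\cdot xu^{-1}=w$. The product $\cL^*\cL(u)$ contains $u$ and $xu^{-1}\cdot y=\sigma(w)$. A B\'ezout identity puts $1$ in the first product or in the second, respectively. These are the dual basis criterion and the trace ideal criterion.

(iii) Comparing components in \eqref{Lu} gives $uA\cap yA=u\cL(w)$, which proves exactness. The last assertion is the second formula of (i), applied to $w$.
\end{proof}

We use the following theorem of Hu and Xi \cite[Theorem~1.1]{HX}. Let $0\to X\to M'\to Y\to0$ be an exact sequence of modules, where $M'$ is a summand of a finite sum of copies of $M$. If the sequence stays exact under $\Hom(M,-)$ and $\Hom(-,M)$, then $\End(M\oplus X)$ and $\End(M\oplus Y)$ are derived equivalent. Applying it to \eqref{exchange} is a noncommutative version of the mutations of $cA_n$ singularities in \cite{IW}.

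\begin{theorem}\label{suff}
If $f$ and $g$ are similar, then $A(p,f)$ and $A(p,g)$ are Morita equivalent. If they are weakly similar, then these algebras are derived equivalent.
\end{theorem}
\begin{proof}
Let $u=(h-c)^m$, $c\neq0$. If $w$ vanishes at neither $c$ nor $p^{-1}c$, then $\cL(u)$ is a progenerator over $A(p,uw)$. Thus a zero can be moved, with its multiplicity, to an unoccupied neighbouring point of its orbit without changing the Morita class. Any two placements of a word along an orbit are connected by such moves. This proves the first statement.

Now suppose that $w$ vanishes at neither $p^{-1}c$ nor $pc$, but allow $w(c)=0$. Over $A=A(p,uw)$ both $\cL(u)$ and $\cL(w)$ are generators. Hence $\End(A\oplus\cL(u))$ is Morita equivalent to $A(p,\sigma^{-1}(u)w)$, and $\End(A\oplus\cL(w))$ is Morita equivalent to $A(p,u\sigma^{-1}(w))\cong A(p,\sigma(u)w)$. By Proposition~\ref{line}(iii) and the theorem of Hu and Xi, these algebras are derived equivalent. In other words, a zero at $p^{-1}c$ may jump over a zero at $c$ to the unoccupied point $pc$. Together with the previous moves, this exchanges any two adjacent letters of a word.
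\end{proof}

\section{Weight modules and the index pairing}\label{sec.index}

For a left $A$-module $M$, let $M(c)$ be the generalised eigenspace of $h$ with eigenvalue $c$. Then $xM(c)\subseteq M(pc)$ and $yM(pc)\subseteq M(c)$, and both maps are bijective if $f(c)\neq0$. By a {\em class} we mean an element of $E$ or, if $D=\CC[h]$, the set $\{0\}$. For a class $O$, let $\cW_O(A)$ consist of the finitely generated modules with $M=\bigoplus_{c\in O}M(c)$. Let $\cD_O(A)$ consist of the bounded complexes with cohomology in $\cW_O(A)$.

Put $S_c=A/A(h-c)$. If $c\neq0$, then each point of $cp^\ZZ$ is a weight of $S_c$ of multiplicity one. In particular $\End S_c=\CC$.

\begin{lemma}\label{weights}
(i) Every module in $\cW_O(A)$ has a resolution whose terms are finite iterated extensions of modules $S_c$, $c\in O$.

(ii) A bounded complex with finitely generated $D$-torsion cohomology is a finite direct sum of objects of the categories $\cD_O(A)$.

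(iii) Let $O\in E$ contain $r$ zeros $c_1,\ldots,c_r$ of $f$. Cut $O$ between $c_i$ and $pc_i$, for each $i$, into $r+1$ consecutive intervals. Each interval is the support of exactly one simple module, whose weights have multiplicity one. These modules $L_0,\ldots,L_r$ are all the simple objects of $\cW_O(A)$. Objects of $\cW_O(A)$ have finite length, and the $\Ext$ groups between them are finite dimensional.
\end{lemma}
\begin{proof}
A module in $\cW_O(A)$ is a quotient of $A\ot_DV$, for a finite dimensional $D$-module $V$ supported in $O$. The kernel lies in $\cW_O(A)$ again, and $A$ is free over $D$. This gives (i), and shows that $M(c)$ is finite dimensional for $c\neq0$.

The groups $\Ext^*_A(S_c,N)$ are the kernel and the cokernel of $h-c$ on $N$. By (i), all $\Ext$ groups between modules of different classes vanish, and those within a class $O\in E$ are finite dimensional. A finitely generated $D$-torsion module is the direct sum of its components in the various classes. Induction on the number of non-zero cohomology modules now gives (ii).

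For $c\in O\in E$, a proper submodule of $S_c$ does not contain the weight $c$. So $S_c$ has a unique simple quotient. By \eqref{rel}, the weight spaces outside the interval containing $c$ span a submodule. Inside that interval $x$ and $y$ act bijectively, so the simple quotient is supported exactly there. Every simple module with weight $c$ is a quotient of $S_c$, which gives the list of simple objects. Finally, the length of $M$ is at most the sum of $\dim M(c)$ over one point $c$ from each interval.
\end{proof}

Fix $O\in E$, with zeros $c_i$ of multiplicities $m_i$. The index of $x\colon M(c_i)\to M(pc_i)$ is
$$
\ind_iM=\dim M(c_i)-\dim M(pc_i).
$$
It is additive, so it extends to $\cD_O(A)$. For $X,Y\in\cD_O(A)$ put
$$
\chi(X,Y)=\sum_n(-1)^n\dim\Hom(X,Y[n]).
$$
The sum is finite if $X$ is perfect. By Lemma~\ref{basic}(ii) it is also finite if $Y$ is perfect. The next formula plays the role of the diagonal index pairing in \cite[Section~5]{BF}, now with multiplicities.

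\begin{proposition}\label{pairing}
Classes of perfect complexes span $K_0(\cW_O(A))\ot\QQ$. For all $X,Y\in\cD_O(A)$ with $X$ perfect,
\begin{equation}\label{chi}
\chi(X,Y)=\sum_{i=1}^r\frac{\ind_iX\,\ind_iY}{m_i}.
\end{equation}
\end{proposition}
\begin{proof}
The module $A/Ax=\bigoplus_{n\geq0}y^n\,D/(f)$ is an $A$-$D/(f)$-bimodule. By the Chinese remainder theorem it has the direct summands
$$
\Delta_i=A/\big(Ax+A(h-c_i)^{m_i}\big).
$$
As $A/Ax$ has projective dimension one, $\Delta_i$ is perfect. Its weights are $p^{-n}c_i$, $n\geq0$, each of multiplicity $m_i$. Hence $\ind_j\Delta_i=m_i\delta_{ij}$.

For $Y\in\cW_O(A)$, the groups $\Ext^*_A(A/Ax,Y)$ are the kernel and cokernel of $x\colon Y\to Y$. The right action of $h$ on $A/Ax$ induces the action of $h$ on the source and of $p^{-1}h$ on the target. So the summand belonging to $\Delta_i$ is computed by $x\colon Y(c_i)\to Y(pc_i)$, and $\chi(\Delta_i,Y)=\ind_iY$. Also $\chi(S_c,Y)=0$ and $\ind_iS_c=0$, for $c\in O$. Thus \eqref{chi} holds for $X=\Delta_i$ and for $X=S_c$.

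The classes of $\Delta_1,\ldots,\Delta_r,S_c$ are linearly independent, so they form a basis of the $(r+1)$-dimensional space $K_0(\cW_O(A))\ot\QQ$. If $Y$ is perfect, then $\chi(-,Y)$ is a linear form on this space. Hence \eqref{chi} holds for perfect $Y$ and all $X$. If $X$ is perfect, then $\chi(X,-)$ is a linear form as well, and it agrees with the right hand side on a spanning set.
\end{proof}

\begin{corollary}\label{lattice}
The multiset $\{m_1,\ldots,m_r\}$ is determined by the $\CC$-linear triangulated category of perfect objects of $\cD_O(A)$.
\end{corollary}
\begin{proof}
Let $\Lambda$ be the Grothendieck group of this category modulo the radical of $\chi$. By \eqref{chi}, the map $X\mapsto(\ind_iX/m_i)_i$ embeds $\Lambda$ in $\QQ^r$ and sends $\Delta_i$ to the standard basis vector $e_i$. The module $V_i=A/(Ax+A(h-c_i))$ has $\ind_jV_i=\delta_{ij}$, so $\ind_iX/m_i=\chi(X,V_i)$ is an integer. Therefore $\Lambda=\ZZ^r$, with $\chi(e_i,e_j)=m_i\delta_{ij}$.

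The vectors $\pm e_i$ are exactly the non-zero vectors that cannot be written as $v+v'$ with $v,v'\neq0$ and $\chi(v,v')\geq0$. Hence their norms $m_i$ are invariants of $\Lambda$.
\end{proof}

\section{Tilting complexes}\label{sec.tilt}

Let $B=A(p',f')$ be a second algebra, with base ring $D'$ and generators $h',x',y'$, and suppose that it is derived equivalent to $A$. By Rickard's theorem \cite{Ric}, there are bounded complexes $T$ of $B$-$A$-bimodules and $T^\vee$ of $A$-$B$-bimodules, perfect on both sides, such that
$$
T\ot^{\bf L}_AT^\vee\cong B,\qquad T^\vee\ot^{\bf L}_BT\cong A .
$$
Their cohomology bimodules are finitely generated on both sides. The situation is symmetric in $A$ and $B$.

\begin{lemma}\label{rank}
(i) Let $N$ be a $B$-$A$-bimodule, finitely generated on both sides. Its left and right torsion submodules coincide, and this submodule is killed by non-zero ideals of $A$ and of $B$.

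(ii) After a shift of $T$, the bimodule $H^n(T)$ is torsion for $n\neq0$, and $P=H^0(T)/\mathrm{torsion}$ has rank one on both sides. One can identify $P$ with a subspace of $R$, and $B$ with a subalgebra of $R$ acting by left multiplication, so that $PR=R$ and $Q$ is the division ring of fractions of $B$.

(iii) A valuation of $Q$ is non-negative on $A$ if and only if it is non-negative on $B$.
\end{lemma}
\begin{proof}
(i) A finitely generated module over $A$ or $B$ is torsion precisely when its Gelfand--Kirillov dimension is less than two. For a bimodule finitely generated on both sides, the left and right dimensions agree \cite[Corollary~5.4]{KL}. Apply this to the two torsion submodules, which are sub-bimodules. The right annihilator of the torsion submodule is the intersection of the right annihilators of finitely many left generators. It is non-zero by the Ore condition, and similarly on the left.

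(ii) Let $Q'$ be the division ring of fractions of $B$. By (i), non-zero elements of $B$ act injectively, hence bijectively, on the finite dimensional $Q$-space $N\ot_AQ$. The symmetric statement also holds. So $N\ot_AQ\cong Q'\ot_BN\ot_AQ\cong Q'\ot_BN$. Localising $T\ot^{\bf L}_AT^\vee\cong B$ and using the K\"unneth formula gives
$$
\big(H^*(T)\ot_AQ\big)\ot_Q\big(Q\ot_AH^*(T^\vee)\big)\cong Q'.
$$
Left dimensions multiply in such a product, and so do right dimensions. Hence $H^*(T)\ot_AQ$ has total dimension one on both sides.

Embed $P$ in $Q$ as a right $A$-module. Then $B$ embeds in $\End(Q_Q)=Q$, and $Q'=Q$ because $P$ has left rank one. Since $R$ is a principal ideal domain, $PR=zR$ for some $z\in Q^\times$. Replace $P$ by $z^{-1}P$ and $B$ by $z^{-1}Bz$. Now $PR=R$, and $BR=BPR=R$ gives $B\subseteq R$.

(iii) A valuation $v$ that is non-negative on $A$ is bounded below on $P$. For $0\neq b\in B$ we have $b^nP\subseteq P$ for all $n\geq0$, so $v(b)\geq0$. The converse is symmetric.
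\end{proof}

Put $P^\circ=PA^\circ$. The next lemma is modelled on the study of units in endomorphism rings of ideals of the quantum torus in \cite{BRT}.

\begin{lemma}\label{normal}
Let $0\neq t\in B$ be normal, i.e.\ $tB=Bt$. If $f$ is not a monomial, then $t=\lambda h^e$ for some $e\in\ZZ$. If $f$ is a monomial, then the identifications in Lemma~\ref{rank} can be chosen so that every such $t$ has the form $\lambda h^ex^n$.
\end{lemma}
\begin{proof}
The quotient $P/tP$ is a torsion bimodule. By Lemmas~\ref{rank}(i) and~\ref{basic}(i), $P^\circ/tP^\circ$ is finite dimensional. In particular it is $D$-torsion, so $tR=R$. Thus $t=gx^n$, with $g\in K^\times$.

Let $\gr P^\circ=\bigoplus_jI_jx^j$ be the span of the top degree terms of elements of $P^\circ$. There is $0\neq d\in D$ with $dP^\circ\subseteq A^\circ$. So $\gr P^\circ$ is a finitely generated graded right $A^\circ$-module, and each $I_j$ is a non-zero fractional ideal of $D^\circ$. Finite generation gives
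\begin{equation}\label{ends}
I_{j+1}=I_j\quad(j\gg0),\qquad I_{j-1}=\sigma^j(f)I_j\quad(j\ll0).
\end{equation}
The submodule $\gr(tP^\circ)=t\gr P^\circ$ has codimension at most $\dim P^\circ/tP^\circ$ in $\gr P^\circ$. Therefore
\begin{equation}\label{shift}
g\,\sigma^n(I_j)=I_{j+n}\qquad(|j|\gg0).
\end{equation}
Let $\deg$ count zeros minus poles in $\CC^\times$. By \eqref{ends} and \eqref{shift}, large positive $j$ give $\deg g=0$, while large negative $j$ give $\deg g=-n\deg f$. If $f$ is not a monomial, then $n=0$, and \eqref{shift} says that $g$ is a unit of $D^\circ$.

If $f$ is a monomial, then $x$ is a unit of $A^\circ$. All the $I_j$ are then equal to a single fractional ideal $d_0D^\circ$. Replace $P$ by $d_0^{-1}P$ and conjugate $B$ accordingly. Now \eqref{shift} again says that $g$ is a unit of $D^\circ$.
\end{proof}

When $D=\CC[h]$, put $k=k(f)$ and define
$$
v_+\Big(\sum_ng_nx^n\Big)=\min_n\ord_0g_n,\qquad
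v_-\Big(\sum_ng_nx^n\Big)=\min_n(\ord_0g_n+kn).
$$
The associated graded rings are domains, so $v_\pm$ extend to valuations of $Q$. Inspection of the components of $A$ shows that
\begin{equation}\label{val}
A=\{z\in A^\circ\;|\;v_+(z)\geq0,\ v_-(z)\geq0\}.
\end{equation}

\begin{proposition}\label{rigid}
(i) $D'=D$, $p'=p^{\pm1}$ and $k(f')=k(f)$. Moreover, $f'$ is a monomial if and only if $f$ is.

(ii) Suppose that $p'=p$ and $f$ is not a monomial. After a change of generators of $B$ that replaces $f'$ by some $f'(\lambda h^\eps)$, one has $h'=h$ and $x'=gx$ with $g\in K^\times$. Then $P^\circ$ is a graded subspace of $R$.
\end{proposition}
\begin{proof}
The element $h'$ is normal in $B$, and so is $x'$ if $f'$ is a monomial. These two elements do not commute. By Lemma~\ref{normal}, if $f'$ is a monomial, then so is $f$. The converse follows by symmetry.

\underline{Case 1}: $f$ and $f'$ are not monomials. Then $h'=\lambda h^e$ with $e\neq0$. The relation $h'x'=p'x'h'$ forces $x'=gx^n$ with $p'=p^{ne}$, and in particular $n\neq0$. The division ring generated by $h'$ and $x'$ is $Q$. Inside $K((x;\sigma))$ it consists of Laurent series in $x'$ or $x'^{-1}$ with coefficients in $\CC(h^e)$. Since it contains $x$ and $h$, we get $|n|=|e|=1$. Hence $p'=p^{\pm1}$.

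If $D=\CC[h]$, then $v_+$ is non-negative on $B$ by Lemma~\ref{rank}(iii). So $e=1$ and $h'^{-1}\notin B$, whence $D'=\CC[h]$. By symmetry $D'=D$ in all cases.

By \eqref{obvious} we may assume that $p'=p$, so $n=e$. If $e=1$, rescale $h'$. If $e=-1$, invert and rescale $h'$, and exchange $x'$ with $y'$. In either case we reach $h'=h$ and $x'=gx$. For $D=\CC[h]$, Lemma~\ref{rank}(iii) gives
\begin{equation}\label{order}
0\leq v_+(x')=\ord_0g,\qquad 0\leq v_-(y')=k(f')-\ord_0g-k(f).
\end{equation}
Thus $k(f')\geq k(f)$, and equality holds by symmetry. Finally, $z\mapsto hzh^{-1}$ preserves $P^\circ$ and acts on $R_j$ by $p^j$. So $P^\circ$ is graded.

\underline{Case 2}: $f$ and $f'$ are monomials. By Lemma~\ref{normal}, $h'$ and $x'$ are multiples of monomials in the quantum torus $A^\circ$. The division ring they generate consists of Malcev--Neumann series supported on the lattice spanned by their exponents. So these exponents form a basis of $\ZZ^2$, and $p'=p^{\pm1}$.

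The algebra $A$ is spanned by the monomials whose exponents lie in a cone. This cone is the plane if $D=D^\circ$. For $D=\CC[h]$ it is a half-plane if $k(f)=0$, and otherwise it is spanned by two primitive vectors with determinant $\pm k(f)$. The same description applies to $B$. Every linear form on $\ZZ^2$ defines a valuation of $Q$, so by Lemma~\ref{rank}(iii) the two cones coincide. Hence $D'=D$ and $k(f')=k(f)$.
\end{proof}

\begin{proposition}\label{classes}
With the generators of Proposition~\ref{rigid}(ii), the functor $T\ot^{\bf L}_A-$ restricts to an equivalence $\cD_O(A)\to\cD_O(B)$, for every $O\in E$.
\end{proposition}
\begin{proof}
Let $c\in O$. The complex $X=T\ot^{\bf L}_AS_c$ is the cone of right multiplication by $h-c$ on $T$. Its cohomology is built from subquotients of the torsion submodules of the $H^n(T)$, and from the module
$$
P/P(h-c)=P^\circ/P^\circ(h-c),
$$
which occurs as a subquotient of $H^0(X)$. The former are $D$-torsion on the left, by Lemmas~\ref{rank}(i) and~\ref{basic}(i). The latter has a one dimensional component in each degree $j$, on which $h$ acts from the left by $p^jc$.

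By Lemma~\ref{weights}(ii), $X$ is a direct sum over classes, and its summand of class $O$ is non-zero. But $\End X=\End S_c=\CC$. Hence $X\in\cD_O(B)$. Now take any $M\in\cW_O(A)$ and resolve it as in Lemma~\ref{weights}(i). Since $T$ has finite Tor dimension, each cohomology module of $T\ot^{\bf L}_AM$ is built from finitely many subquotients of the cohomology of complexes $T\ot^{\bf L}_AS_c$. So $T$ maps $\cD_O(A)$ into $\cD_O(B)$.

By symmetry, $T^\vee$ maps $\cD_O(B)$ into $\cD_{O'}(A)$ for some $O'\in E$. Applying $T$ shows that $O'=O$.
\end{proof}

\section{The classification and Picard groups}\label{sec.class}

\begin{theorem}\label{main}
Let $p,p'\in\CC^\times$ not be roots of unity, and let $f\in D$ and $f'\in D'$ be non-zero.

(i) If $A(p,f)$ and $A(p',f')$ are derived equivalent, then $D'=D$ and $p'=p^{\pm1}$. By \eqref{obvious}, it therefore suffices to compare algebras with the same $D$ and $p$.

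(ii) $A(p,f)$ and $A(p,f')$ are derived equivalent if and only if $f'$ is weakly similar to $f(\lambda h^\eps)$, for some $\lambda$ and $\eps$.

(iii) $A(p,f)$ and $A(p,f')$ are Morita equivalent if and only if $f'$ is similar to $f(\lambda h^\eps)$, for some $\lambda$ and $\eps$.

Here $\lambda\in\CC^\times$, with $\eps=\pm1$ for $D=\CC[h^{\pm1}]$ and $\eps=1$ for $D=\CC[h]$.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{suff} and \eqref{obvious}. Proposition~\ref{rigid}(i) gives (i), the equality $k(f')=k(f)$, and the whole theorem for monomials. Otherwise choose generators of $B$ as in Proposition~\ref{rigid}(ii). We must compare the words of $f$ and $f'$ on a given $O\in E$.

A derived equivalence preserves perfect complexes. So Proposition~\ref{classes} and Corollary~\ref{lattice} show that the words $(m_1,\ldots,m_r)$ and $(m'_1,\ldots,m'_r)$ agree up to order. This proves (ii).

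In (iii) we can take $T=P$ to be an invertible bimodule. Then $P\ot_A-$ is an exact equivalence $\cW_O(A)\to\cW_O(B)$, and it sends the simple modules $L_i$ bijectively to the simple modules $L'_i$. By Proposition~\ref{pairing} it preserves the rational bilinear form $(\ ,\ )$ defined by the right hand side of \eqref{chi}. This form satisfies
$$
(L_{i-1},L_i)=-1/m_i,\qquad (L_i,L_j)=0\quad\mbox{for }|i-j|\geq2 .
$$
Hence either $P\ot_AL_i\cong L'_i$ for all $i$, or $P\ot_AL_i\cong L'_{r-i}$ for all $i$.

Let $r\geq1$ and fix $c\in O$. The weights $p^nc$ of $L_0$ have $n$ bounded above. The same holds for $P\ot_AL_0=P^\circ\ot_{A^\circ}L_0$, because $P^\circ$ is generated by finitely many homogeneous elements. It does not hold for $L'_r$. So the first alternative occurs, and $m_i=m'_i$ for all $i$.
\end{proof}

For example, over $\CC[h]$ the polynomials $(h-1)(h-p)^2$ and $(h-1)^2(h-p)$ define derived equivalent algebras that are not Morita equivalent. If the non-zero roots of $f$ are simple, the two relations coincide.

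Recall that $\Pic(A)$ is the group of isomorphism classes of invertible $A$-bimodules. For $f$ not a monomial, let $G(f)$ be the group of those maps $O\mapsto\lambda O^\eps$ of $E$ for which $f(\lambda h^\eps)$ is similar to $f$. It preserves a non-empty finite subset of $E$, so it is finite.

\begin{theorem}\label{pic}
If $f$ is not a monomial, there is an exact sequence of groups
$$
1\longrightarrow N\longrightarrow\Pic(A(p,f))\longrightarrow G(f)\longrightarrow1,
$$
where
$$
N\cong\begin{cases}
E\times\ZZ&\mbox{if $D=\CC[h^{\pm1}]$},\\
\CC^\times\times\ZZ&\mbox{if $D=\CC[h]$ and $f(0)=0$},\\
\CC^\times&\mbox{if $D=\CC[h]$ and $f(0)\neq0$}.
\end{cases}
$$
\end{theorem}
\begin{proof}
Embed an invertible bimodule $P$ in $R$ as in Lemma~\ref{rank}. The left action of $h$ is multiplication by some $\lambda h^\eps$, so $P$ sends $\cW_O(A)$ to $\cW_{\lambda O^\eps}(A)$. This defines a homomorphism on $\Pic(A)$, with values in $G(f)$ by the proof of Theorem~\ref{main}(iii). The bimodules $\cL(u)$ preserve each class. Hence the isomorphisms \eqref{obvious} and Theorem~\ref{suff} show that the homomorphism is onto.

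Let $P$ lie in its kernel. Multiplying $P$ on the left by a power of $x$, we may assume that $h'=h$. Then $x'=gx$, and $P\ot_A-$ fixes every simple module in every $\cW_O(A)$, $O\in E$. For $c\neq0$, the module $P\ot_AS_c=P^\circ/P^\circ(h-c)$ therefore has a unique simple quotient, in which the weight $c$ occurs. So it is generated by its weight $c$ part, which is its part of degree zero. Each component of $P^\circ$ is finitely generated over $D^\circ$, and Nakayama's lemma gives $P^\circ=A^\circ P^\circ_0$, with $A^\circ$ acting through $h,x',y'$. Thus $P^\circ$ is free of rank one on the left, with a generator $d\in K^\times$.

Replace $P$ by $d^{-1}P$, so that $P^\circ$ is the algebra generated by $h^{\pm1},x',y'$. It contains $A^\circ$, since it is a right $A^\circ$-module containing $1$. Comparing the components of degrees $1$ and $-1$ shows that $g$ and $g^{-1}$ lie in $D^\circ$. Hence $g=\mu h^j$ with $\mu\in\CC^\times$, and $P^\circ=A^\circ$.

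If $D=D^\circ$, then $P$ is $A$ twisted by the automorphism that fixes $h$ and sends $x$ to $\mu h^jx$. The units of $A$ are the elements $\lambda h^e$. So this automorphism is inner exactly when $j=0$ and $\mu\in p^\ZZ$, and $N\cong E\times\ZZ$.

Let $D=\CC[h]$ and $k=k(f)$. By \eqref{order}, $j=0$. After a twist by $x\mapsto\mu x$, the bimodule $P\subseteq A^\circ$ is an invertible fractional ideal of $A$. Let $v_\pm(P)$ be the minimum of $v_\pm$ on $P$. Then $v_\pm(P^{-1})=-v_\pm(P)$. By \eqref{val},
$$
P=\{z\in A^\circ\;|\;v_\pm(z)\geq v_\pm(P)\},
$$
because such a $z$ satisfies $P^{-1}z\subseteq A$. In particular $P$ and $P^{-1}$ are graded. Write $1=\sum z'_iz_i$, with $z_i\in P$ and $z_i'\in P^{-1}$ homogeneous of opposite degrees. Some product $z'_iz_i\in D$ does not vanish at $0$, and then $z_i$ attains both minima. Hence $v_+(P)-v_-(P)\in k\ZZ$.

The ideal $hA$ has $v_\pm=1$, and as a bimodule it is a twist of $A$ by a rescaling of $x$ and $y$. For $k>0$ the ideal $\cL(h^k)$ is invertible by Proposition~\ref{line}, and has $(v_+,v_-)=(k,0)$. So $N$ is generated by the twists $x\mapsto\mu x$ and, if $k>0$, by $\cL(h^k)$. These commute, since $\cL(h^k)$ is graded. If $\cL(h^k)^n=zA$, then $z$ is a unit of $A^\circ$, so $v_+(z)=v_-(z)$ and $n=0$. A twist with $\mu\neq1$ is not inner, as the units of $A$ are scalars. This gives the stated groups.
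\end{proof}

\section{Quantum spheres, teardrops and $U_q(\mathfrak{sl}_2)$}\label{sec.ex}

For $q\in(0,1)$ and $s\in[0,1]$, the coordinate algebra of the Podle\'s sphere \cite{Pod} is, after rescaling its generators,
$$
\cO(S^2_{q,s})=A\big(q^2,(1-h)(s^2+h)\big),\qquad D=\CC[h].
$$

\begin{corollary}
The algebras $\cO(S^2_{q,s})$ and $\cO(S^2_{q',s'})$ are derived equivalent if and only if they are Morita equivalent. This happens exactly when $q'=q$ and either $s=s'=0$, or $s,s'>0$ and $s'\in s^{\pm1}q^{\ZZ}$.
\end{corollary}
\begin{proof}
For $s=0$ we have $k(f)=1$. For $s>0$ we have $k(f)=0$, and there are two simple zeros in different orbits. Up to rescaling, this pair of orbits is determined by the ratio $-s^2\in E$, taken up to inversion. Apply Theorem~\ref{main}.
\end{proof}

Thus dropping the equivariance required in \cite{DeC} creates no new equivalence classes among these coordinate algebras.

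Next let $q\in\CC^\times$ not be a root of unity. Let $U_\nu$, $\nu\in\CC^\times$, be the quotient of $U_q(\mathfrak{sl}_2)$ in which the Casimir element takes the value $(\nu+\nu^{-1})/(q-q^{-1})^2$. Then
$$
U_\nu\cong A\big(q^2,\nu+\nu^{-1}-qh-q^{-1}h^{-1}\big),\qquad D=\CC[h^{\pm1}].
$$

\begin{corollary}
The algebras $U_\nu$ and $U_{\nu'}$ are derived equivalent if and only if they are Morita equivalent. This happens exactly when $\nu'^2\in\nu^{\pm2}q^{2\ZZ}$ and either both or neither of $\nu^2,\nu'^2$ equal $1$.
\end{corollary}
\begin{proof}
The zeros are $q^{-1}\nu^{\pm1}$. They give the word $(2)$ if $\nu^2=1$, and the word $(1,1)$ if $\nu^2\in q^{2\ZZ}\setminus\{1\}$. Otherwise they give two words $(1)$, on orbits with ratio $\nu^2$.
\end{proof}

Finally, let $q\in(0,1)$ and let $k,l$ be coprime positive integers. With $h=a$, $x=b^*$ and $y=b$, the presentation in \cite[Theorem~2.1]{BF} reads
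$$
\cO(\WP_q(k,l))=A\Big(q^{2l},\;q^{2kl}h^k\prod_{m=0}^{l-1}(1-q^{2m}h)\Big),\qquad D=\CC[h].
$$

\begin{corollary}
The derived category of $\cO(\WP_q(k,l))$ determines $q$, $k$ and $l$. The Picard group of $\cO(\WP_q(k,l))$ is an extension of $\ZZ/l\ZZ$ by $\CC^\times\times\ZZ$.
\end{corollary}
\begin{proof}
The order of $f$ at $0$ is $k$. The other zeros are simple, and they map bijectively onto a cyclic subgroup of order $l$ in $E$. Theorem~\ref{main} recovers $k$, $l$ and $q^{2l}$. The group $G(f)$ consists of the translations by this subgroup, and Theorem~\ref{pic} applies.
\end{proof}

The factor $\ZZ/l\ZZ$ is visible on the quantum three-sphere. In the notation of \cite{BF}, take $k=1$, so that $\deg\alpha=1$ and $\deg\beta=-l$. Then $\alpha$ and $\beta^*\alpha^{*(l-1)}$ have degree $1$, and their adjoints have degree $-1$. Multiplying each of them by its adjoint gives, up to scalars and according to the order of the factors, the two pairs
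$$
1-a,\quad a\prod_{m=1}^{l-1}(1-q^{-2m}a)\qquad\mbox{and}\qquad 1-q^{-2}a,\quad a\prod_{m=0}^{l-2}(1-q^{2m}a).
$$
Each pair is coprime. The grading is therefore strong, and its component of degree one is an invertible bimodule whose $l$-th power is $\cL[1]$. In particular, the `only if' part of \cite[Theorem~3.2]{BF}, as stated in the version of July 2011, fails for $k=1$. That theorem has not been used here.

\end{document}
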